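\documentclass[12pt, a4paper, abstracton]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\asdim}{\operatorname{as-dim}}
\newcommand{\col}{\operatorname{col}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Burghelea's obstruction and\\ asymptotic dimension of central quotients}
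\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As a step towards the Burghelea conjecture, Engel and Marcinkowski conjectured that dividing a group by a central infinite cyclic subgroup preserves finiteness of asymptotic dimension. This statement makes sense for all graphs of bounded degree.

We show that it fails for graphs, already in the lowest possible dimension. We construct a graph of asymptotic dimension two with a free $\IZ$-action of displacement one whose quotient has infinite asymptotic dimension. The obstruction is the one in Burghelea's conjecture: the Euler class is not nilpotent. The case of Cayley graphs remains open.

The same method produces circle bundles over enlargeable manifolds of arbitrarily large dimension whose total spaces have macroscopic dimension at most three.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $g$ be an element of infinite order in a group $G$, with centralizer $C_g$. In Burghelea's computation \cite{burghelea} of the periodic cyclic homology of the group ring, the conjugacy class of $g$ contributes
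\[T_\ast^G(g;\IQ) = \varprojlim \big( \cdots \xrightarrow{S} H_{\ast+2n}(C_g/\langle g\rangle;\IQ) \xrightarrow{S} H_{\ast+2n-2}(C_g/\langle g\rangle;\IQ) \xrightarrow{S} \cdots \big),\]
where $S$ is the cap product with the Euler class of the extension $C_g \to C_g/\langle g \rangle$. Burghelea conjectured that this contribution is zero if $BG$ is a finite complex. If $G$ is finite-dimensional, then $S$ is an isomorphism in high degrees. So the problem is whether a quotient by a central copy of $\IZ$ can be infinite-dimensional although the original group is not. See \cite{eckmann, dranishnikov, EM} for partial results and \cite[Remark 5.10]{LW} for a closely related question.

Engel and Marcinkowski proposed to attack this problem by coarse geometry. They stated the following conjecture and verified it for a long list of groups.

\begin{conj*}[{\cite[Conjecture B]{EM}}]
If $\asdim(G) < \infty$, then $\asdim(C_g/\langle g\rangle) < \infty$.
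\end{conj*}

Asymptotic dimension is monotone in subgroups, so one may assume that $g$ is central. Then $g$ moves all vertices of a Cayley graph by the same distance, and the conjecture can be formulated without mentioning a group.

\begin{defn*}
Let $X$ be a connected graph of bounded degree and let $g$ be an automorphism which generates a free action of $\IZ$ and moves every vertex to a neighbour. We call $X \to Y = X/\langle g\rangle$ a \emph{central extension of graphs}.
\qed
\end{defn*}

The fibres are lines, so the Hurewicz theorem for asymptotic dimension bounds the dimension of $X$ by that of $Y$ plus one. The conjecture asks for a bound in the other direction. Our main result is that there is none.

\begin{thmA*}
There is a central extension of graphs $X \to Y$ with
\[\asdim(X) = 2 \quad\text{and}\quad \asdim(Y) = \infty.\]
Moreover, no power of its Euler class vanishes in the $\ell^\infty$-cohomology of the Rips complexes of $Y$ at all scales.
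\end{thmA*}

The number two is optimal, since $\asdim(X) \le 1$ forces $Y$ to be finite (Remark~\ref{rem:optimal}). In group theoretic terms we get the following.

\begin{cor*}
There are a finitely generated free group $F_m$ and a subgroup $K < F_m \times \IZ$ with $K \cap \IZ = 1$ such that the Schreier graph of $K$ has asymptotic dimension two, while the Schreier graph of $K\IZ$ has infinite asymptotic dimension.
\end{cor*}

For finitely generated centralizers, the conjecture of Engel and Marcinkowski implies that this cannot happen if $K$ is normal. We were not able to make $K$ normal. \emph{So their conjecture for groups, and Burghelea's conjecture, are not settled here.} Theorem A shows that the former is not a fact of coarse geometry: any proof has to use the homogeneity of Cayley graphs. Remark~\ref{rem:tower} describes what our method gives for groups and what is missing.

Our second result is about compact spaces. Recall that the universal cover of a closed manifold $E$ has macroscopic dimension at most $d$ if the classifying map $E \to B\pi_1(E)$ can be deformed into the $d$-skeleton. Recall also that a closed manifold with a map of non-zero degree to a torus is enlargeable.

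\begin{thmB*}
For every $n \ge 2$ there are a closed oriented $2n$-manifold $M$ with a map of non-zero degree to the $2n$-torus and a principal circle bundle $E \to M$ such that the classifying map $E \to B\pi_1(E)$ can be deformed into the $3$-skeleton.
\end{thmB*}

That the total space of a circle bundle can be thinner than its base was observed by Alpert--Balitskiy--Guth \cite{ABG} for Urysohn width, and by Kumar--Sen \cite{KS} for macroscopic dimension. These are the closest precursors of our results that we know. What we need, and obtain, is a dimension for the total space that does not depend on the dimension of the base.

Both theorems rest on one observation (Section~\ref{sec:shadow}). Take a circle bundle whose Euler class satisfies $e^{3n} \neq 0$. Remove from the base the shadow of a generic skeleton of codimension three of the total space. Over the remainder the total space looks two-dimensional, but we still have $e^n \neq 0$. This was suggested by Goodwillie's theorem \cite{goodwillie} that the periodic cyclic homology of the chains on a loop space sees only the fundamental group. Our proof is elementary and uses the trigonometric moment problem of Carath\'eodory. In Section~\ref{sec:counter} we repeat the removal at arbitrarily many scales while keeping the degree of the graphs bounded. Towers in which a small total space lies over a large quotient also appear in the work of Dranishnikov--West \cite{DW} on compact group actions.

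\section{Central extensions of graphs}

We identify a graph with its vertex set, equipped with the path metric. Points in different components have infinite distance.

\subsection{Asymptotic dimension}

A metric space has $\asdim \le d$ if for every $r$ it has a partition into uniformly bounded sets such that each subset of diameter at most $r$ meets at most $d+1$ of them. A family of spaces satisfies this \emph{uniformly} if, for each $r$, the bound on the diameters is the same for all members. See \cite{BD2} for the equivalence with the other definitions.

A set is \emph{$r$-connected} if any two of its points are joined inside it by a chain with steps of length at most $r$. Suppose that a colouring uses at most $d+1$ colours on each set of diameter at most $r$, and that its monochromatic $r$-connected sets are uniformly bounded. Then the maximal monochromatic $r$-connected sets form a partition as above.

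\begin{thm}[{\cite[Theorem 1]{BD1}}]\label{thm:union}
Let a metric space be the union of subspaces $X_k$ which have $\asdim \le d$ uniformly. Suppose that for every $r$ there is a subspace $N_r$ with $\asdim(N_r) \le d$ such that the sets $X_k \setminus N_r$ have pairwise distance at least $r$. Then the union has $\asdim \le d$.
\end{thm}

\begin{rem}\label{rem:optimal}
Let $X \to Y$ be a central extension with $Y$ infinite. Lift a ray in $Y$ to a path $(x_k)$. Then $(k,m) \mapsto g^m x_k$ is an injective Lipschitz map $\IN \times \IZ \to X$. A uniformly bounded partition of $X$ pulls back to a partition into sets of bounded cardinality, whose $r$-connected subsets are uniformly bounded. Hence $\asdim(X) \ge \asdim(\IN \times \IZ) = 2$.
\qed
\end{rem}

\subsection{Heisenberg extensions}

Let $\mathcal H$ be a complex Hilbert space, let $\omega$ be the imaginary part of its inner product, and put $\beta = \omega/2$. The Heisenberg group is $H = \mathcal H \times \IR$ with
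\[(p,t)(p',t') = (p+p',\, t+t'+\beta(p,p')).\]
The function $\max(|p|, |t|^{1/2})$ is subadditive and defines a left-invariant metric $d_H$. The automorphism $(p,t) \mapsto (\mu p, \mu^2 t)$ multiplies $d_H$ by $\mu$. Left translations are affine maps. They preserve the form $\theta = dt - \beta(p,dp)$, and $d\theta = -\omega$.

\begin{defn}
Let $Y$ be a graph of bounded degree and let $F \colon Y \to \mathcal H$ be $1$-Lipschitz. Put $h(y,t) = (F(y),t) \in H$. We denote by $X(Y,F)$ the set $Y \times \IR$ with the metric
\[\rho\big((y,t),(y',t')\big) = \max\big( d_Y(y,y'),\, d_H(h(y,t),h(y',t')) \big).\]
A subset $S \subset X(Y,F)$ has \emph{size at most $D$} if its projection to $Y$ has at most $D$ points and $h(S)$ has diameter at most $D$.
\qed
\end{defn}

For $r \ge 1$, an $r$-connected set of size at most $D$ has diameter at most $rD$. Adding a constant to $F$ does not change the isometry type of $X(Y,F)$, as one sees by a left translation.

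\begin{lem}\label{lem:graph}
Let $Y$ be connected. Join two points of $Y \times \IZ$ by an edge if their $\rho$-distance is at most one. The resulting graph $X$, with $g(y,t) = (y,t+1)$, is a central extension of $Y$. It is coarsely equivalent to $X(Y,F)$.
\end{lem}

\begin{proof}
If $y$ and $y'$ are adjacent, then $(y,t)$ has two or three neighbours over $y'$. So $X$ is a central extension of $Y$, and its path metric is at least $\rho$. Let $\rho(x,x') \le r$. Lift a shortest path between the projections, starting at $x$. It ends in the fibre of $x'$, at $\rho$-distance at most $2r$ from $x'$. So $x$ and $x'$ are joined by a path of length at most $r + 4r^2$.
\end{proof}

\subsection{Periodicity of the Euler class}

Let $P_r(Y)$ be the Rips complex, whose simplices are the subsets of diameter at most $r$. We write $\lambda_y$ for the barycentric coordinates and extend $F$ affinely. Then $\theta$ pulls back to a connection form on $P_r(Y) \times \IR$ with curvature $-F^\ast\omega$. So $F^\ast\omega$ represents the Euler class up to sign.

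A \emph{form} on a simplicial complex is a family of smooth forms on the closed simplices which is compatible with passing to faces. It is \emph{bounded} if its coefficients in barycentric coordinates are uniformly bounded. Let $c_n$ be the cocycle $\sigma \mapsto \int_\sigma F^\ast \omega^n$.

\begin{defn}
We say that $\omega^n$ \emph{vanishes at scale $r$} if $c_n$ is the coboundary of a bounded real cochain on $P_r(Y)$.
\qed
\end{defn}

Equivalently, $F^\ast \omega^n$ has a bounded primitive on $P_r(Y)$. One direction is Stokes' theorem. For the other one uses Whitney's map from cochains to forms \cite[IV.27]{whitney}. It preserves boundedness, commutes with the differentials, and sends $c_n$ to $F^\ast\omega^n$, because this form has constant coefficients on each simplex.

\begin{lem}\label{lem:top}
If $\asdim(Y) < 2n$, then $\omega^n$ vanishes at every scale.
\end{lem}

\begin{proof}
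Take a uniformly bounded partition such that each simplex of $P_r(Y)$ meets at most $2n$ members. Collapse each member to one of its points. This gives a simplicial map $\phi \colon P_r(Y) \to P_s(Y)$, for some $s$, whose image has dimension less than $2n$. So $(F\phi)^\ast\omega^n = 0$. The straight-line homotopy from $F$ to $F\phi$ provides a bounded primitive of $F^\ast\omega^n$.
\end{proof}

The next proposition is a coarse version of the Gysin sequence argument used by Eckmann \cite{eckmann}.

\begin{prop}\label{prop:gysin}
Suppose that $\asdim X(Y,F) \le 2$, and let $n \ge 1$. If $\omega^{n+1}$ vanishes at every scale, then so does $\omega^n$.
\end{prop}

\begin{proof}
Fix $r \ge 1$. Partition $Y \times \IZ$ into sets of $\rho$-diameter at most $D$ such that each set of diameter at most $4r$ meets at most three of them. Let $\phi$ collapse each member to one of its points, and put $s = r+2D$. Let $W$ be a bounded primitive of $F^\ast\omega^{n+1}$ on $P_s(Y)$. Then
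\[\xi = \theta \wedge F^\ast\omega^n + W\]
is a closed form of degree $2n+1 \ge 3$ on $P_s(Y) \times \IR$.

Choose a smooth function $\kappa \ge 0$, supported in $[-1,1]$, whose integer translates sum to one. For $x = (y,m) \in Y \times \IZ$ put
\[\psi_x(b,t) = \lambda_y(b)\, \kappa\big(t - m - \beta(F(y),F(b))\big).\]
These functions form a partition of unity on $P_r(Y) \times \IR$. Define
\[\Phi = \sum_x \psi_x\, \phi(x) \colon P_r(Y) \times \IR \to P_s(Y) \times \IR.\]
Let $\sigma$ be a simplex. The points $x$ for which $\psi_x$ is non-zero near a given point of $\sigma \times \IR$ form a set of diameter at most $4r$. So $\Phi|_{\sigma \times \IR}$ locally takes values in the affine span of three points, and therefore $\Phi^\ast\xi = 0$. The straight-line homotopy from the inclusion to $\Phi$ stays inside $P_s(Y) \times \IR$. It yields a form $\eta$ on $P_r(Y) \times \IR$ with $d\eta = \xi$.

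We estimate $\eta$ at a point $(b_0,t_0)$ of $\sigma \times \IR$. Choose a vertex $y_0$ of $\sigma$ and replace the coordinate $t$ by
\[t' = t - \beta(F(y_0),F(b)) - \mathrm{const},\]
with the constant chosen so that $t' = 0$ at $(b_0,t_0)$. This affine change of coordinates corresponds to a left translation in $H$, and it replaces $F$ by $F - F(y_0)$. In the new coordinates the following are bounded independently of $\sigma$ and $(b_0,t_0)$: the number of relevant points $x$, the coordinates of the points $\phi(x)$, the derivatives of the $\psi_x$, and the coefficients of $\xi$ along the homotopy. So the coefficients of $\eta$ in these coordinates are uniformly bounded.

The change of coordinates has Jacobian one. Hence the $(2n-1)$-cochains
\[u_R(\tau) = \frac{1}{2R}\int_{\tau \times [-R,R]} \eta\]
are bounded independently of $R$. Let $\sigma$ be a $2n$-simplex. The integral of $\xi$ over $\sigma \times [-R,R]$ is $\pm 2R\, c_n(\sigma)$. The integrals of $\eta$ over $\sigma \times \{\pm R\}$ are bounded by a constant depending only on $\sigma$. By Stokes' theorem, a pointwise limit $u$ of a subsequence of the $u_R$, with $R \to \infty$, satisfies $\delta u = \pm c_n$.
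\end{proof}

\begin{cor}\label{cor:criterion}
Suppose that $\asdim X(Y,F) \le 2$ and that $\omega$ does not vanish at scale one. Then no power of $\omega$ vanishes at all scales, and $\asdim(Y) = \infty$.
\end{cor}

\section{Shadows}\label{sec:shadow}

Fix $n \ge 1$. Let $Z \subset \IC^M \setminus \{0\}$ be a finite union of sets $S^1 \cdot \psi(\sigma)$, where $\sigma$ is a closed simplex of dimension at most $6n$ and $\psi \colon \sigma \to \IC^M \setminus \{0\}$ is smooth. The circle $S^1 \subset \IC$ acts freely on the compact set $Z$.

\begin{prop}\label{prop:shadow}
Let $(f^0_\alpha)_{\alpha \in A}$ be finitely many real linear functions on $\IC^M$, and let $\varepsilon > 0$. There are continuous functions $f_\alpha \colon Z \to \IR$ with $|f_\alpha - f^0_\alpha| < \varepsilon$, and a compact invariant subset $Z_0 \subset Z$, such that:
\begin{enumerate}
\item at no point of $Z_0$ do four of the $f_\alpha$ take the same value;
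\item $Z_0$ is the common zero set of continuous functions $q_1, \dots, q_{2n} \colon Z \to \IC$ with $q_r(\zeta z) = \zeta^r q_r(z)$ for all $\zeta \in S^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w = 2n$ and $\gamma(\zeta) = (\zeta, \zeta^2, \dots, \zeta^w) \in \IC^w$. Call a probability measure $\nu$ on $S^1$ \emph{balanced} if $\int \gamma\, d\nu = 0$. Such a measure integrates trigonometric polynomials of degree at most $w$ in the same way as the Haar measure.

\emph{Step 1: finitely supported balanced measures.} Let $\mathcal M_m$ be the set of tuples $(\zeta_1, \dots, \zeta_m, a_1, \dots, a_m)$ with distinct $\zeta_l \in S^1$ and with $a_l > 0$ such that $\sum a_l \delta_{\zeta_l}$ is a balanced probability measure. If $m \le w$, then integrating $\prod_l |\zeta - \zeta_l|^2$ shows that $\mathcal M_m$ is empty.

Let $m > w$. The set $\mathcal M_m$ is defined by $2w+1$ real equations. A linear relation between their differentials is a real trigonometric polynomial $P$ of degree at most $w$ with $P(\zeta_l) = 0$ and $a_l P'(\zeta_l) = 0$ for all $l$. It has $2m > 2w$ zeros counted with multiplicity, so it is zero. Hence $\mathcal M_m$ is empty or a manifold of dimension $2m - 2w - 1$.

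\emph{Step 2: general position.} Let $\mathcal P$ be the space of $A$-tuples of real polynomials of degree at most $2w$ on $\IC^M = \IR^{2M}$. Fix an open face $\sigma^\circ$ of one of the simplices, a number $m$ with $w < m \le 2w+1$, and four-element subsets $A_1, \dots, A_m \subset A$. Consider the set of points of $\sigma^\circ \times \mathcal M_m \times \mathcal P$ such that, for each $l$, the value $f_\alpha(\zeta_l \psi(b))$ is the same for all $\alpha \in A_l$. Here $b$ is the coordinate in $\sigma^\circ$.

The $m$ points $\zeta_l\psi(b)$ are distinct, and polynomials of degree $2w \ge m-1$ take arbitrary values on them. So we have imposed $3m$ independent linear conditions on $f$. Our set is therefore a manifold of dimension at most
\[6n + (2m - 2w - 1) + \dim \mathcal P - 3m = \dim\mathcal P + (w - 1 - m) < \dim \mathcal P.\]
Its projection to $\mathcal P$ has measure zero. We choose $f$ close to $f^0$ and outside these finitely many null sets.

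Let $\Sigma \subset Z$ be the compact set where four of the $f_\alpha$ coincide, and put $\Sigma_z = \{\zeta \in S^1 : \zeta z \in \Sigma\}$. We claim that \emph{no $\Sigma_z$ carries a balanced measure}. Rotations preserve balanced measures, so we may assume $z = \psi(b)$. If $\Sigma_z$ carried one, then $0$ would lie in the convex hull of $\gamma(\Sigma_z) \subset \IR^{2w}$. By Carath\'eodory's theorem $\Sigma_z$ would carry a balanced measure with at most $2w+1$ atoms. Step 1 and the choice of $f$ exclude this.

\emph{Step 3: the functions $q_r$.} If $\Sigma$ is empty, take $q_r = 0$. Otherwise put $\varphi_\delta = \max(0, \delta - \operatorname{dist}(\cdot,\Sigma))$ for $\delta > 0$, and
\[q_r(z) = \int_{S^1} \bar\zeta^{\,r}\, \varphi_\delta(\zeta z)\, d\zeta.\]
These functions are continuous and transform as required. For small $\delta$ they have no common zero on $\Sigma$. Indeed, otherwise there are $\delta_k \to 0$ and points $z_k \to z$ in $\Sigma$ for which the normalizations of the non-zero measures $\varphi_{\delta_k}(\zeta z_k)\,d\zeta$ are balanced. A weak limit of these is a balanced measure on $\Sigma_z$, contradicting Step 2.

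Fix such a $\delta$ and let $Z_0$ be the common zero set of the $q_r$.
\end{proof}

\begin{cor}\label{cor:survive}
Let $E \to B$ be a principal circle bundle over a compact polyhedron whose real Euler class satisfies $e^{3n} \ne 0$. Let $\Psi \colon E \to Z$ be equivariant and put $B_0 = \Psi^{-1}(Z_0)/S^1$. Then $e^n$ is non-zero on every open neighbourhood $O$ of $B_0$.
\end{cor}

\begin{proof}
Let $L$ be the associated line bundle. Up to dualizing $L$, the functions $q_r \circ \Psi$ form a section of $L \oplus L^2 \oplus \dots \oplus L^{2n}$ which vanishes only on $B_0$. So $(2n)!\, e^{2n} = 0$ on $B \setminus B_0$. If $e^n$ were zero on $O$, then $e^{3n}$ would be zero on $B = O \cup (B \setminus B_0)$.
\end{proof}

We will always use the following input. The set $Z$ satisfies $\sum_a |z_a| = 1$, and
\begin{equation}\label{eq:weights}
A = \{1,\dots,M\} \times \{\pm 1, \pm i\}, \qquad f^0_{(a,\zeta)}(z) = \operatorname{Re}(\bar\zeta z_a), \qquad \varepsilon = \frac{1}{8M}.
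\end{equation}
Then $\max_\alpha f^0_\alpha \ge 1/(2M)$ on $Z$. Call $\alpha$ \emph{dominant} at $z$ if $f_\alpha(z) = \max_{\alpha'} f_{\alpha'}(z)$. We have
\begin{equation}\label{eq:dominant}
f^0_\alpha(z) \ge \frac{1}{4M} \quad \text{whenever $\alpha$ is dominant at $z$.}
\end{equation}
By Proposition~\ref{prop:shadow}.1 and compactness, there is an $\eta > 0$ with the following property: on any subset of $Z_0$ of diameter at most $\eta$, at most three indices are dominant somewhere.

\section{The counter-example}\label{sec:counter}

\subsection{Periodic graphs}

\begin{defn}
A \emph{system} $(\Gamma,\Lambda,F)$ consists of a finite graph $\Gamma$, a lattice $\Lambda = L \cdot \IZ[i]^N \subset \IC^N$ with $L \ge 10$ even, and a map $F$ from $\Gamma$ to the torus $\IT = \IC^N/\Lambda$ which sends adjacent vertices to points at distance at most one.

The map $F$ extends affinely to $P_1(\Gamma)$. The system has \emph{index at least $n$} if $F^\ast[\omega]^n \neq 0$ in $H^{2n}(P_1(\Gamma);\IR)$.
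\qed
\end{defn}

Pulling back the covering $\IC^N \to \IT$ gives a graph $\tilde\Gamma$ with a free $\Lambda$-action and a $1$-Lipschitz map $\tilde F \colon \tilde\Gamma \to \IC^N$. We call $X(\tilde\Gamma,\tilde F)$ the \emph{total space} of the system. Put
\[\Delta(n) = 7^{12n}.\]

\begin{lem}\label{lem:base}
For every $n$ there is a system of index at least $n$ and degree at most $\Delta(n)$.
\end{lem}

\begin{proof}
Take $N = n$. Let $\Gamma$ be a maximal $\frac12$-separated subset of $\IT$, with an edge between points at distance at most one, and let $F$ be the inclusion. By volume comparison the degree is at most $5^{2n}$. The open balls of radius $\frac12$ around the vertices cover $\IT$, so a partition of unity gives a map $\IT \to P_1(\Gamma)$. Its composition with $F$ is homotopic to the identity.
\end{proof}

\subsection{Refinement of a system}

The next proposition is the inductive step. It is essential that the degree of the new graph does not depend on the degree of the old one, and that $C$ depends neither on $N$ nor on the number of vertices.

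\begin{prop}\label{prop:step}
For all $n, \Delta \ge 1$ there is a constant $C$ with the following property. Let $(\Gamma,\Lambda,F)$ be a system of index at least $3n$ and degree at most $\Delta$, with total space $(X,\rho)$. Then there are a system $(\Gamma',\Lambda',F')$ of index at least $n$ and degree at most $\Delta(n)$, with total space $(X',\rho')$, a map $\Pi \colon X' \to X$, and a colouring $\chi$ of $X'$ such that:
\begin{enumerate}
\item $\rho(\Pi x,\Pi x') \le \frac12 \rho'(x,x') + 2$;
\item the preimage under $\Pi$ of a set of size at most $D$ has size at most $C(D+2)$;
\item $\chi$ uses at most three colours on each set of diameter at most $5$;
\item each monochromatic $5$-connected set has size at most $C$.
\end{enumerate}
\end{prop}

\begin{proof}
All constants in this proof depend only on $n$ and $\Delta$.

Let $B$ be the $6n$-skeleton of $P_1(\Gamma)$. The class $F^\ast[\omega]^{3n}$ is non-zero on $B$. Let $\tilde B$ be the $\Lambda$-cover. On both complexes put
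\[\|b - b'\| = \sum_u |\lambda_u(b) - \lambda_u(b')|.\]
Call $b$ and $b'$ \emph{close} if $\|b-b'\| < 2$, that is, if their supports have a common vertex. Close points of $\tilde B$ satisfy $|\tilde F(b) - \tilde F(b')| \le \|b-b'\|$.

Put $M = \Delta^2+1$. Choose a map $\col \colon \Gamma \to \{1,\dots,M\}$ which takes different values on distinct vertices at distance at most two, and pull it back to $\tilde\Gamma$.

\paragraph{A classifying map.}
Define $h \colon \tilde B \times \IR \to H$ by $h(b,t) = (\tilde F(b),t)$. Since $\beta(\Lambda,\Lambda) \subset \IZ$, the set $\Lambda \times \IZ$ is a subgroup of $H$. It acts on $\tilde B \times \IR$ in such a way that $h$ is equivariant. The quotient is a principal circle bundle $E \to B$ with connection form $\theta$. So its real Euler class is $\pm F^\ast[\omega]$.

For each vertex $u$ of $\tilde B$ choose $a_u \in H$ above $\tilde F(u)$, equivariantly modulo the central subgroup $\IZ$. Define functions $p_u, t_u$ on $\tilde B \times \IR$ by $(p_u,t_u) = a_u^{-1}h$. For adjacent vertices write
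\[a_u^{-1}a_v \equiv (p_{uv},t_{uv}) \mod \IZ, \qquad |t_{uv}| \le \tfrac12,\]
with $t_{uv}$ chosen $\Lambda$-invariantly. Put $p_{uu} = 0$ and $t_{uu} = 0$. For vertices $u,v,w$ of one simplex, the number
\[c_{uvw} = t_{uv} + t_{vw} - t_{uw} + \beta(p_{uv},p_{vw})\]
is an integer of absolute value at most two. Over the closed star of $u$ define
\[s_u = t_u - \sum_w \lambda_w t_{uw}.\]
We have $t_u - t_v \equiv t_{uv} + \beta(p_{uv},p_v)$ modulo $\IZ$, and $p_v = \sum_w \lambda_w p_{vw}$. So over a simplex containing $u$ and $v$ we get
\begin{equation}\label{eq:transition}
s_u - s_v \equiv \sum_w \lambda_w c_{uvw} \mod \IZ.
\end{equation}
Let $\mathbf e_1, \dots, \mathbf e_M$ be the standard basis of $\IC^M$ and put
\begin{equation}\label{eq:Psi}
\Psi = \sum_u \lambda_u \exp(2\pi i s_u)\, \mathbf e_{\col(u)}.
\end{equation}
This map descends to an $S^1$-equivariant map $E \to \IC^M$. By \eqref{eq:transition}, over a simplex with vertex $v$ it is $\exp(2\pi i s_v)$ times a smooth function of $b$. That function is determined by the values of $\col$ and the integers $c_{uvw}$, so there are only finitely many possibilities for it. Hence $\Psi$ takes values in a set $Z$ as in Section~\ref{sec:shadow} \emph{which depends only on $n$ and $\Delta$}.

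Apply Proposition~\ref{prop:shadow} with the input \eqref{eq:weights}. We get $f_\alpha$, $Z_0$ and $\eta$, depending only on $n$ and $\Delta$. Put $B_0 = \Psi^{-1}(Z_0)/S^1 \subset B$.

We also need an estimate. Let $x = (b,t)$ and $x' = (b',t')$ be such that $\|b-b'\|$ and $d_H(h(x),h(x'))$ are at most $\epsilon \le 1$. If $u$ lies in both supports, then $|p_u| \le 1$, so $|t_u(x) - t_u(x')| \le \epsilon^2 + \epsilon/2$. It follows that
\begin{equation}\label{eq:lip}
|s_u(x) - s_u(x')| \le 2\epsilon \qquad\text{and}\qquad |\Psi(x) - \Psi(x')| \le \epsilon + 4\pi\epsilon \le 14\epsilon.
\end{equation}

\paragraph{The new graph.}
Choose points $v_1,\dots,v_M \in \IR^{12n}$ in general position and define
\[\iota \colon B \to \IR^{12n}, \qquad \iota(b) = \sum_u \lambda_u(b)\, v_{\col(u)}.\]
The supports of two close points contain together at most $12n+1$ vertices, and $\col$ is injective on them. So there is a constant $K$ with $|\iota| \le K$ and
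\[\|b-b'\| \le K\, |\iota(b) - \iota(b')| \qquad\text{for close points } b,b'.\]
Fix an integer $\mu > \max(70/\eta,\, 20M,\, 12n+2)$ and put $\delta = 1/(3K\mu)$.

The vertex set of $\Gamma'$ is a maximal subset of $B_0$ in which distinct close points satisfy $|\iota(b) - \iota(b')| \ge \delta$. Two vertices are adjacent if they are close and $|\iota(b)-\iota(b')| \le 3\delta$. Adjacent vertices then satisfy $\|b-b'\| \le 1/\mu$.

A vertex and its neighbours are pairwise close. So their images under $\iota$ form a $\delta$-separated set in a ball of radius $3\delta$, and the degree of $\Gamma'$ is at most $7^{12n} = \Delta(n)$. In the same way, at most
\[C_1 = (2K/\delta+1)^{12n}\]
vertices of $\Gamma'$ have a given vertex of $\Gamma$ in their support. In particular $\Gamma'$ is finite.

Put $\Lambda' = \mu\Lambda$ and $F'(b) = \mu F(b) \in \IC^N/\Lambda'$. This defines a system. To bound its index, consider for $v \in \Gamma'$ the open set
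\[O_v = \{ b \in B : b \text{ is close to } v \text{ and } |\iota(b) - \iota(v)| < \delta \}.\]
By maximality, the union $O$ of these sets contains $B_0$. If $O_v$ meets $O_{v'}$, then $v$ and $v'$ are equal or adjacent. So a partition of unity gives a map $\nu \colon O \to P_1(\Gamma')$. The maps $F' \circ \nu$ and $\mu F|_O$ are at distance less than one, hence homotopic. By Corollary~\ref{cor:survive}, $F^\ast[\omega]^n$ is non-zero on $O$. Therefore the new system has index at least $n$.

\paragraph{The map $\Pi$.}
The vertices of $\tilde\Gamma'$ are the points of $\tilde B$ above $\Gamma'$, and $\tilde F' = \mu \tilde F$. Define
\[j \colon X' \to \tilde B \times \IR, \qquad j(b,t) = (b,\, t/\mu^2).\]
If $\rho'(x,x') \le r$, then the first coordinates satisfy $\|b-b'\| \le r/\mu$, and the points $h(jx)$ and $h(jx')$ are at distance at most $r/\mu$.

Let $\pi(b) \in \tilde\Gamma$ be a vertex where the barycentric coordinate of $b$ is largest. For $x = (b,t)$ let $\Pi x$ be the point of $X$ above $\pi(b)$ with
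\[h(\Pi x) = h(jx) \cdot \big(\tilde F(\pi(b)) - \tilde F(b),\, 0\big).\]
Then $d_H(h(\Pi x), h(jx)) \le 1$.

If $b$ and $b'$ have distance at most two in $\tilde\Gamma'$, then $\|b-b'\| \le 2/\mu < 1/(6n+1)$. So $\pi(b)$ lies in the support of $b'$, and $\pi(b)$ is equal or adjacent to $\pi(b')$. These facts prove Claim 1. They also show that the preimage of a set of size at most $D$ has size at most $\max(C_1 D,\, \mu(D+2))$, which is Claim 2.

\paragraph{The colouring.}
For $x \in X'$ we have $\Psi(jx) \in Z_0$. Let $\chi(x)$ be an index which is dominant at this point. By \eqref{eq:lip}, $\Psi \circ j$ maps sets of diameter at most $5$ to sets of diameter at most $70/\mu < \eta$. This proves Claim 3.

Let $S$ be a $5$-connected set of colour $(a,\zeta)$, and let $x = (b,t) \in S$. By \eqref{eq:dominant}, the unique vertex $u$ in the support of $b$ with $\col(u) = a$ satisfies
\[\lambda_u(b) \ge \frac{1}{4M} \qquad\text{and}\qquad \operatorname{Re}\big(\bar\zeta \exp(2\pi i s_u(jx))\big) > 0.\]
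Since $5/\mu < 1/(4M)$, the vertex $u$ does not change along a step of length at most $5$. So it is the same for all $x \in S$, and the projection of $S$ has at most $C_1$ points.

The real numbers $s_u(jx)$ lie in a union of open intervals of length $\frac12$, separated by gaps of length $\frac12$. By \eqref{eq:lip} they change by at most $10/\mu < \frac12$ in each step. So they all lie in one interval. Since $|t_u - s_u| \le \frac12$ and $|p_u| \le 1$, the set $h(jS)$ has diameter at most two. Hence $S$ has size at most $\max(C_1, 2\mu)$, which is Claim 4.
\end{proof}

\subsection{Proof of Theorem A}

We first iterate the refinement, working from large scales down to small ones.

\begin{prop}\label{prop:many}
There are numbers $D_1, D_2, \dots$ with the following property. For every $k$ there is a system of index at least one and degree at most $\Delta(1)$ whose total space has, for each $l < k$, a colouring such that:
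\begin{enumerate}
\item at most three colours are used on each set of diameter at most $2^{l-1}$;
\item each monochromatic $2^{l-1}$-connected set has size at most $D_l$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $n_l = 3^{l-1}$. Start with a system of index at least $n_k$ and degree at most $\Delta(n_k)$ from Lemma~\ref{lem:base}. Apply Proposition~\ref{prop:step} for $l = k-1, \dots, 1$ with $n = n_l$ and $\Delta = \Delta(n_{l+1})$. We get total spaces and maps
\[X_1 \xrightarrow{\Pi_1} X_2 \xrightarrow{\Pi_2} \cdots \xrightarrow{\Pi_{k-1}} X_k,\]
and colourings $\chi_l$ of $X_l$ for $l < k$. The constant $C$ in step $l$ does not depend on $k$.

By Claim 1 of Proposition~\ref{prop:step}, the composition $X_1 \to X_l$ sends points at distance $r$ to points at distance at most $r/2^{l-1} + 4$. So the pull-back of $\chi_l$ to $X_1$ has the first property. A monochromatic $2^{l-1}$-connected set in $X_1$ maps to a monochromatic $5$-connected set in $X_l$. Claims 4 and 2 then bound its size in terms of $l$ alone.
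\end{proof}

Let $(\Gamma_k,\Lambda_k,F_k)$ be the system given by Proposition~\ref{prop:many} for $k$. The cocycle $c_1$ has no bounded primitive on $P_1(\tilde\Gamma_k)$. Indeed, the average of a bounded primitive with respect to an invariant mean on $\Lambda_k$ would descend to $P_1(\Gamma_k)$, contradicting the bound on the index.

It follows that there is a finite connected induced subgraph $Y_k \subset \tilde\Gamma_k$ such that every primitive of $c_1$ on $P_1(Y_k)$ has supremum norm greater than $k$. Otherwise we could exhaust each component of $\tilde\Gamma_k$ by such subgraphs and take pointwise limits of primitives of norm at most $k$.

Let $Y$ be obtained from the ray $\IN$ by identifying, for each $k$, the vertex $k$ with a vertex $y_k \in Y_k$. Regard each $\IC^N$ as a subspace of $\mathcal H = \ell^2(\IN)$. Define $F \colon Y \to \mathcal H$ to be zero on the ray and $\tilde F_k - \tilde F_k(y_k)$ on $Y_k$. Then $Y$ is connected and has degree at most $\Delta(1)+2$, and $F$ is $1$-Lipschitz. By the choice of the $Y_k$, the form $\omega$ does not vanish at scale one.

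The part of $X(Y,F)$ above $Y_k$ is isometric to $X(Y_k,\tilde F_k)$. We claim that these spaces have $\asdim \le 2$ uniformly. Given $r$, choose $l$ with $2^{l-1} \ge r$.
\begin{itemize}
\item For $k > l$, restrict the $l$-th colouring of Proposition~\ref{prop:many}. The path metric of $Y_k$ is at least that of $\tilde\Gamma_k$, so both properties persist. In particular the monochromatic $2^{l-1}$-connected sets have diameter at most $2^{l-1}D_l$.
\item There are only finitely many $k \le l$, and for each of them the space is coarsely equivalent to a line.
\end{itemize}

Let $N_r$ be the part of $X(Y,F)$ above the $r$-neighbourhood of the ray. It is coarsely equivalent to $\IN \times \IR$, so it has asymptotic dimension two. Theorem~\ref{thm:union} now gives $\asdim X(Y,F) \le 2$. By Corollary~\ref{cor:criterion}, no power of $\omega$ vanishes at all scales and $\asdim(Y) = \infty$. Lemma~\ref{lem:graph} and Remark~\ref{rem:optimal} complete the proof of Theorem A.
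\qed

\begin{proof}[Proof of the corollary to Theorem A]
Choose a proper edge colouring of $Y$ with $m$ colours, and choose a $\langle g\rangle$-orbit of edges of $X$ above each edge of $Y$. For each colour, exchanging the endpoints of the chosen edges of that colour is an involution of the vertex set of $X$ which commutes with $g$. This defines a transitive action of $F_m \times \IZ$. Its Schreier graph is quasi-isometric to $X$, and the quotient by $\IZ$ is $Y$ up to loops and multiple edges. Let $K$ be the stabilizer of a vertex.
\end{proof}

\section{Circle bundles over aspherical spaces}

A single application of Proposition~\ref{prop:shadow} already has consequences for groups and manifolds.

\begin{prop}\label{prop:compress}
Let $E \to B$ be a principal circle bundle over a finite aspherical simplicial complex, with $e^{3n} \neq 0$. Then there is a connected compact polyhedron $B' \subset B$ such that $e^n \ne 0$ on $B'$ and the inclusion $E|_{B'} \to E$ factors up to homotopy through a $2$-complex.
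\end{prop}

\begin{proof}
The bundle has local trivializations $s_u$ satisfying \eqref{eq:transition}, for an alternating integral cocycle $c$. Number the vertices injectively by $\col$ and define $\Psi$ over the $6n$-skeleton by \eqref{eq:Psi}. Apply Proposition~\ref{prop:shadow} with the input \eqref{eq:weights}.

There are $0 < \epsilon < 1/(4M)$ and an open neighbourhood $O$ of $B_0$ in the $6n$-skeleton such that, at each point of $E|_O$, at most three of the functions $f_\alpha \circ \Psi$ are within $\epsilon$ of their maximum. By Corollary~\ref{cor:survive} we can choose $B'$ inside $O$ with $e^n \neq 0$ on $B'$.

Let $W_\alpha \subset E|_{B'}$ be the open set where $f_\alpha \circ \Psi$ exceeds the maximum minus $\epsilon$. These sets form a cover of multiplicity at most three. Each $W_\alpha$ lies in $\{f^0_\alpha \circ \Psi > 0\}$, which is the product of an open star and a half circle and hence is contractible. So the preimage of $W_\alpha$ in the universal cover $\tilde E$ is a disjoint union of copies of $W_\alpha$, freely permuted by $G = \pi_1(E)$.

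The nerve of the lifted cover is a free $G$-complex of dimension at most two. It receives an equivariant map from the preimage of $E|_{B'}$. Since $\tilde E$ is contractible, the nerve maps equivariantly to $\tilde E$, and the composition is equivariantly homotopic to the inclusion. Now divide by $G$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $B$ be the $6n$-torus and let $E_B \to B$ be the circle bundle whose Euler class $e$ is the standard integral symplectic class. Take $B'$ from Proposition~\ref{prop:compress}. By Thom's theorem \cite{thom}, a multiple of every homology class is represented by a manifold. So there is a map $M_0 \to B'$ from a closed connected oriented $2n$-manifold on which $e^n$ evaluates non-trivially.

The image of $\pi_1(M_0)$ in $\pi_1(B)$ is finitely presented, so the kernel is the normal closure of finitely many elements. Since $2n \ge 4$, we can kill them by surgery on circles. We get a manifold $M \to B$ which is injective on fundamental groups, and a trace $W \to B$ which is homotopy equivalent to $M_0$ with $2$-cells attached. The class $e^n$ is a linear combination of volume classes of coordinate $2n$-tori, and it still evaluates non-trivially on $M$. So $M$ maps with non-zero degree to one of these tori.

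Let $E$, $E_0$ and $E_W$ be the pull-backs of $E_B$ to $M$, $M_0$ and $W$. Up to homotopy, $E_W$ arises from $E_0$ by attaching cells of dimensions two and three. The map $E_0 \to E_B$ deforms into the $2$-skeleton. So $E_W \to E_B$ deforms into the $3$-skeleton, and so does its restriction to $E$. This restriction is injective on fundamental groups, because $M \to B$ is, and because the fibre has infinite order in $\pi_1(E_B)$. Its lift to the corresponding cover of the aspherical manifold $E_B$ is a classifying map of $E$.
\end{proof}

\begin{rem}\label{rem:tower}
By the Kan--Thurston theorem for finite complexes \cite{leary}, the polyhedron $B'$ in Proposition~\ref{prop:compress} receives a homology isomorphism from a finite aspherical complex. So we may iterate the proposition, starting from a large torus. For every $k$ we get groups $G_j$ with finite classifying spaces, central elements $g_j \in G_j$ of infinite order, and homomorphisms
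\[G_1 \to G_2 \to \dots \to G_k, \qquad g_j \mapsto g_{j+1},\]
such that:
\begin{enumerate}
\item each map $BG_j \to BG_{j+1}$ factors up to homotopy through a $2$-complex, and
\item the rational Euler class of $G_1 \to G_1/\langle g_1\rangle$ is non-zero.
\end{enumerate}
The colimit $G$ of an \emph{infinite} sequence of this kind would have homological dimension at most two. The Gysin sequence would then give $T_0^G(g;\IQ) \cong H_2(G/\langle g\rangle;\IQ) \neq 0$.

Our sequences are built from right to left, and the size of $BG_1$ is not controlled as $k$ grows. For Theorem A it was enough to control the local geometry of the complexes. For a counter-example among groups one would have to control their size, and we do not know how to do this.
\qed
\end{rem}

\end{document}
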